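\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[The second boundary value problem]{A short solution of the second boundary value problem for the Lagrangian mean curvature equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Wang, Huang and Bao on the second boundary value problem for the Lagrangian mean curvature equation, without assuming the minimal case. The proof uses only that the operator is elliptic and that it and its Legendre dual are concave. The other structure conditions, and the concavity of the right-hand side, are not needed.
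\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega,\tilde\Omega\subset\R^n$ be bounded, smooth and uniformly convex domains, and let $\kappa\in\R^n$. This article concerns the problem of finding a function $u$ and a number $c$ such that
\begin{equation}\label{P}
\left\{\begin{aligned}
F_\tau(\lambda(D^2u))&=\kappa\cdot x+c\quad\text{in }\Omega,\\
Du(\Omega)&=\tilde\Omega.
\end{aligned}\right.
\end{equation}
Here $\lambda(D^2u)$ is the vector of eigenvalues and $F_\tau(\lambda)=\sum_i\phi_\tau(\lambda_i)$, where, with $a=\cot\tau$ and $b=\sqrt{|a^2-1|}$,
\[
\phi_\tau(s)=\begin{cases}
\frac1n\ln s,&\tau=0,\\[2pt]
\frac{\sqrt{a^2+1}}{2b}\ln\frac{s+a-b}{s+a+b},&0<\tau<\frac\pi4,\\[2pt]
-\frac{\sqrt2}{1+s},&\tau=\frac\pi4,\\[2pt]
\frac{\sqrt{a^2+1}}{b}\arctan\frac{s+a-b}{s+a+b},&\frac\pi4<\tau<\frac\pi2,\\[2pt]
\arctan s,&\tau=\frac\pi2.
\end{cases}
\]
The equation prescribes the mean curvature of the Lagrangian graph of $Du$ in the metric $\sin\tau\,(|dx|^2+|dy|^2)+2\cos\tau\,dx\cdot dy$ on $\R^n\times\R^n$. The graph is minimal when $\kappa=0$; see \cite{HL,W,WHB}.

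The Monge--Amp\`ere case $\tau=0$ was settled by Delano\"e \cite{D} in the plane, and by Caffarelli \cite{C} and Urbas \cite{U1} in all dimensions. Urbas \cite{U2} went on to treat a class of Hessian equations. For $\kappa=0$, the case $\tau=\frac\pi2$ is due to Brendle and Warren \cite{BW}, and the intermediate angles to Huang--Ou \cite{HO}, Huang--Ye \cite{HY} and Chen--Huang--Ye \cite{CHY}. Wang, Huang and Bao \cite{WHB} then proved the following theorem for $\tau>0$, and returned to it by a parabolic method in \cite{WHB2}. We call $u$ \emph{uniformly convex} if $D^2u>0$ on $\bar\Omega$.

\begin{theorem}\label{main}
Let $\tau\in[0,\frac\pi2]$. For all sufficiently small $|\kappa|$, problem \eqref{P} has a solution $(u,c)$ with $u\in C^\infty(\bar\Omega)$ uniformly convex. Among such solutions $c$ is unique, and so is $u$ up to an additive constant.
\end{theorem}

The proof in \cite{WHB} takes the solution for $\kappa=0$ from \cite{HO,HY}. It then establishes obliqueness, interior, double oblique and double tangential estimates with a right-hand side $f(x)$. Each is needed in two versions, since the Legendre transform turns $f(x)$ into a function of the gradient. Our proof rests on three simplifications.

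\begin{enumerate}
\item No a priori estimate involving $f$ is required. The implicit function theorem, which the continuity method uses anyway, handles small $f$. For $f=0$ the hypotheses are invariant under the Legendre transform, so nothing has to be proved twice.
\item For $f=0$ we use a single global barrier, the sum of the defining functions of the two domains. It gives obliqueness in a few lines, with a constant independent of the operator. Maximizing one quotient of quadratic forms then reduces the whole Hessian bound to a comparison of the two defining functions. There are no local barriers or cut-off functions in these estimates.
\item We keep $\Omega$ fixed and deform only the target, starting from the identity map. No earlier existence theorem for the second boundary value problem is used.
\end{enumerate}

The closest earlier argument is that of Brendle and Warren \cite{BW}. From it we take the use of general test functions $\Phi(x,Du)$, the computation in Lemma \ref{oblique} and the Fredholm argument in Lemma \ref{linear}. Several other devices go back to Urbas \cite{U1,U2}; see also \cite{JT,HQWW}. They are the addition of $h(Du)$ to a test function, the splitting of vectors along the oblique direction, the twofold differentiation of the boundary condition, the passage to the Legendre transform, and inequalities of the type in Lemma \ref{trace}. Our contribution is the arrangement (1)--(3) and the removal of hypotheses that results from it. Like \cite{BW,WHB}, we quote Schauder theory and the H\"older estimate of Lieberman and Trudinger \cite{LT} for uniformly elliptic problems.

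Section 2 states the general theorem. Sections 3 and 4 contain the two a priori estimates, and Section 5 completes the proof. Subscripts on functions of $x$ denote derivatives; thus $w_\xi=\sum_iw_i\xi_i$ and $w_{\xi\eta}=\sum_{i,j}w_{ij}\xi_i\eta_j$. We write $\one=(1,\dots,1)$.

\section{A general form of Theorem \ref{main}}

Let $F$ be a smooth symmetric function on $\Gamma_n^+=(0,\infty)^n$. Put $F^i=\partial F/\partial\lambda_i$ and $\tilde F(\lambda)=-F(1/\lambda_1,\dots,1/\lambda_n)$. Our only assumption is
\begin{equation}\label{S}
F^i>0\ \ (1\le i\le n),\qquad F\text{ and }\tilde F\text{ are concave on }\Gamma_n^+.
\end{equation}
It holds for $F$ if and only if it holds for $\tilde F$. We recall from \cite{CNS} that $F[A]:=F(\lambda(A))$ is then smooth and concave on the positive definite matrices. Its derivative $(F^{ij})$ at $A=\operatorname{diag}(\lambda_i)$ is $\operatorname{diag}(F^i)$.

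\begin{proposition}\label{Ftau}
$F_\tau$ satisfies \eqref{S} for every $\tau\in[0,\frac\pi2]$.
\end{proposition}

\begin{proof}
We have $\phi_0'(s)=1/(ns)$, and
\[
\phi_\tau'(s)=\frac1{(1+s^2)\sin\tau+2s\cos\tau}\qquad(\tau>0).
\]
In all cases $\phi_\tau'$ is positive and decreasing, and $s^{-2}\phi_\tau'(1/s)=\phi_\tau'(s)$. So $F_\tau$ is concave, and $\tilde F_\tau-F_\tau$ is constant.
\end{proof}

Theorem \ref{main} is therefore contained in the following result on the problem
\begin{equation}\label{G}
F[D^2u]=f(x)+c\quad\text{in }\Omega,\qquad Du(\Omega)=\tilde\Omega.
\end{equation}

\begin{theorem}\label{general}
Assume \eqref{S}. There is $\varepsilon_0=\varepsilon_0(F,\Omega,\tilde\Omega)>0$ such that, for every $f\in C^\infty(\bar\Omega)$ with $|Df|\le\varepsilon_0$, problem \eqref{G} has a solution $(u,c)$ with $u\in C^\infty(\bar\Omega)$ uniformly convex. Among such solutions $c$ is unique, and so is $u$ up to an additive constant.
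\end{theorem}

\begin{remark}\label{extra}
This contains \cite[Theorem 2.3]{WHB}, which has further hypotheses. There $f$ is concave with restricted oscillation, the limits $F(0,\dots,0)$ and $F(\infty,\dots,\infty)$ are finite, and
\begin{equation}\label{sums}
\Lambda_1\le\sum_iF^i\le\Lambda_2,\qquad \Lambda_1\le\sum_iF^i\lambda_i^2\le\Lambda_2
\end{equation}
on each set $\{\min\lambda_i\le s_1,\ \max\lambda_i\ge s_2\}$, with $\Lambda_1,\Lambda_2>0$ depending on $s_1,s_2>0$. These conditions exclude the Monge--Amp\`ere and Laplace operators, both of which satisfy \eqref{S}.
\end{remark}

\section{The obliqueness estimate}

After translating $x$ and adding a linear function to $u$, we may assume that $0\in\Omega\cap\tilde\Omega$. Choose uniformly concave functions $h,\tilde h\in C^\infty(\R^n)$ with
\[
\tilde\Omega=\{h>0\},\qquad\Omega=\{\tilde h>0\}.
\]
For instance, take a regularized minimum of $1-\gamma^2$ and $\frac12-\varepsilon|x|^2$, where $\gamma$ is the Minkowski functional of the domain and $\varepsilon$ is small. Fix $K\ge1$ such that
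\begin{equation}\label{K}
\begin{gathered}
B_{1/K}\subset\Omega\cap\tilde\Omega,\qquad\Omega\cup\tilde\Omega\subset B_K,\\
D^2h,\ D^2\tilde h\le-K^{-1}I,\qquad\|h\|_{C^3(B_K)},\ \|\tilde h\|_{C^3(B_K)}\le K.
\end{gathered}
\end{equation}
The letter $C$ denotes positive constants depending only on $n$ and $K$. For $p\in\partial\tilde\Omega$ we have $0<h(0)\le|Dh(p)||p|-|p|^2/(2K)$, so $|Dh(p)|\ge1/C$. Likewise $|D\tilde h|\ge1/C$ on $\partial\Omega$.

Given $u$, define on all of $\bar\Omega$
\[
H=h(Du),\qquad\beta=(Dh)(Du),\qquad\nu=D\tilde h,\qquad\omega=\ip\beta\nu.
\]
On $\partial\Omega$ the vector $\nu$ is an inward normal, not necessarily of unit length.

\begin{lemma}\label{bc}
Let $u\in C^2(\bar\Omega)$ be uniformly convex. Then $Du(\Omega)=\tilde\Omega$ if and only if $H=0$ on $\partial\Omega$. In that case $\omega>0$ on $\partial\Omega$, and there is a function $\chi>0$ such that
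\begin{equation}\label{chi}
DH=(D^2u)\beta=\chi\nu\quad\text{on }\partial\Omega.
\end{equation}
\end{lemma}

\begin{proof}
The map $Du$ is injective on $\bar\Omega$ and open on $\Omega$. Hence $U=Du(\Omega)$ is open and $\partial U=Du(\partial\Omega)$, which gives one implication. Conversely, if $h=0$ on $\partial U$, then $h>0$ in $U$ by strict concavity. So $U$ is an open and relatively closed subset of $\tilde\Omega$, and $U=\tilde\Omega$.

Since $H$ is positive in $\Omega$ and zero on $\partial\Omega$, \eqref{chi} holds with $\chi\ge0$. Finally, $\chi\omega=u_{\beta\beta}>0$.
\end{proof}

\emph{Until the end of Section 4, $u\in C^\infty(\bar\Omega)$ is a uniformly convex solution of \eqref{G} with $f=0$.} Set
\[
L=\sum_{i,j}F^{ij}[D^2u]\,\partial_{ij},\qquad S=\sum_iF^i(1+\lambda_i^2).
\]
Differentiating the equation gives $Lu_k=0$. Let $\varphi=\Phi(x,Du)$ with $\Phi(x,p)$ smooth. In coordinates which diagonalize $D^2u$ at a given point, the chain rule yields
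\begin{equation}\label{chain}
L\varphi=\sum_iF^i\bigl(\Phi_{x_ix_i}+2\lambda_i\Phi_{x_ip_i}+\lambda_i^2\Phi_{p_ip_i}\bigr),
\quad\text{so}\quad|L\varphi|\le|D^2\Phi|\,S.
\end{equation}
On the boundary, \eqref{chi} yields
\begin{equation}\label{dbeta}
\varphi_\beta=\ip{\Phi_x}\beta+\chi\ip{\Phi_p}\nu.
\end{equation}

\begin{lemma}\label{barrier}
Let $w\in C^2(\bar\Omega)$ satisfy $Lw\le\sigma S$ for a constant $\sigma\ge0$. At any minimum point $x_0$ of $w|_{\partial\Omega}$,
\[
w_\beta\ge-K\sigma(1+\chi)\,\omega.
\]
\end{lemma}

\begin{proof}
Let $\Psi=\tilde h+H$. By \eqref{chain}, $L\Psi\le-S/K$. On $\partial\Omega$ we have $\Psi=0$ and, by \eqref{dbeta}, $\Psi_\beta=(1+\chi)\omega$. The maximum principle shows that $w+K\sigma\Psi$ attains its minimum over $\bar\Omega$ at $x_0$. Since $\omega>0$, the vector $\beta$ points into $\Omega$. Hence $(w+K\sigma\Psi)_\beta\ge0$ at $x_0$.
\end{proof}

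\begin{lemma}\label{oblique}
$\omega\ge1/C$ on $\partial\Omega$.
\end{lemma}

\begin{proof}
Take $\Phi=\ip{D\tilde h(x)}{Dh(p)}$ in \eqref{chain} and \eqref{dbeta}. Then $L\omega\le CS$, and on $\partial\Omega$
\[
\omega_\beta=D^2\tilde h(\beta,\beta)+\chi\,D^2h(\nu,\nu)\le-(1+\chi)/C.
\]
At a minimum point of $\omega|_{\partial\Omega}$, Lemma \ref{barrier} gives $\omega_\beta\ge-C(1+\chi)\omega$. Compare the two inequalities and cancel $1+\chi$.
\end{proof}

\section{The second derivative estimate}

Let $M$ be the maximum over $\bar\Omega$ of the largest eigenvalue of $D^2u$. We first bound $M$ in terms of $\chi$, and then $\chi$ in terms of a small multiple of $M$.

\begin{lemma}\label{quotient}
$M\le C(1+\max_{\partial\Omega}\chi)$.
\end{lemma}

\begin{proof}
For a constant vector $\xi$, define on $\bar\Omega$
\[
Q(\xi)=\bigl|\omega\xi-\ip\nu\xi\beta\bigr|^2+\ip\nu\xi^2.
\]
This is a polynomial in $\nu$ and $\beta$. For $|\xi|=1$ it therefore has the form $\Phi(x,Du)$ with $\|\Phi\|_{C^2(B_K\times B_K)}\le C$.

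At a boundary point, write $\xi=\varsigma+t\beta$ with $\varsigma$ tangent to $\partial\Omega$. By \eqref{chi},
\begin{equation}\label{split}
Q(\xi)=\omega^2|\varsigma|^2+\omega^2t^2,\qquad u_{\xi\xi}=u_{\varsigma\varsigma}+\chi\omega t^2.
\end{equation}
In particular $Q$ is positive definite there, and we may set
\[
m=\max\{u_{\xi\xi}/Q(\xi):x\in\partial\Omega,\ \xi\ne0\}.
\]
The concavity of $F$ gives $Lu_{\xi\xi}\ge0$ for constant $\xi$, so $M\le Cm$ by the maximum principle. By \eqref{split}, $m$ is attained at some $x_0\in\partial\Omega$ either by $\xi=\beta(x_0)$ or by a unit tangent vector $\xi=\varsigma$. In the first case $m=\chi/\omega\le C\chi$ by Lemma \ref{oblique}, and we are done.

In the second case, regard $\varsigma$ as a constant vector and put $w=mQ(\varsigma)-u_{\varsigma\varsigma}$. Then $w\ge0$ on $\partial\Omega$, $w(x_0)=0$, and $Lw\le CmS$ by \eqref{chain}. Lemma \ref{barrier} and \eqref{dbeta} give, at $x_0$,
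\begin{equation}\label{upper}
u_{\varsigma\varsigma\beta}=m\,(Q(\varsigma))_\beta-w_\beta\le Cm(1+\chi).
\end{equation}
The function $H-\chi(x_0)\tilde h$ vanishes on $\partial\Omega$ and has zero gradient at $x_0$. Its second derivative in the tangent direction $\varsigma$ therefore vanishes at $x_0$. Since $|Du_\varsigma|\ge u_{\varsigma\varsigma}=m\omega^2$ there, we obtain
\begin{equation}\label{lower}
u_{\varsigma\varsigma\beta}=\chi\tilde h_{\varsigma\varsigma}-D^2h(Du_\varsigma,Du_\varsigma)\ge-C\chi+m^2\omega^4/K.
\end{equation}
By \eqref{upper}, \eqref{lower} and Lemma \ref{oblique}, $m^2\le Cm(1+\chi)+C\chi$ at $x_0$. Thus $m\le C(1+\chi(x_0))$.
\end{proof}

\begin{lemma}\label{trace}
For every $\varepsilon>0$ there is $R=R(\varepsilon,F,K)$ such that
\[
\sum_iF^i\lambda_i^2\le(\varepsilon M+R^2)\sum_iF^i\quad\text{in }\Omega.
\]
\end{lemma}

\begin{proof}
On $\partial\Omega$ we have $u(x)-u(0)\le K|x|\le K^2|x|^2$. So $u-K^2|x|^2$ attains its maximum at an interior point. There $D^2u\le NI$ with $N=2K^2$, and hence
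\begin{equation}\label{c}
c\le F(N\one).
\end{equation}

We claim that $\lambda_1F^1/\sum_iF^i\to0$ along every sequence $\lambda^k\in\Gamma_n^+$ with $F(\lambda^k)\le F(N\one)$ and $\lambda_1^k\to\infty$. Passing to subsequences, we may assume that $\lambda_i^k\to\ell_i\in[0,\infty]$ and $F(\lambda^k)\to\ell\in[-\infty,F(N\one)]$. Given $\delta\in(0,1)$, put
\[
\mu=(1-\delta)\lambda^j+2\delta N\one.
\]
Since $F$ is concave and $F(2N\one)>\ell$, we can fix $j$ so large that $F(\mu)>\ell$ and $\mu_i<\ell_i+3\delta N$ for all $i$. For large $k$, concavity then gives
\[
0\le F(\mu)-F(\lambda^k)\le\sum_iF^i(\lambda^k)(\mu_i-\lambda_i^k)
\le3\delta N\sum_iF^i(\lambda^k)-\tfrac12\lambda_1^kF^1(\lambda^k).
\]
As $\delta$ is arbitrary, the claim follows.

By symmetry, there is $R$ such that $\lambda_iF^i\le\frac\varepsilon n\sum_jF^j$ whenever $F(\lambda)\le F(N\one)$ and $\lambda_i\ge R$. Now sum separately over the indices with $\lambda_i\ge R$ and those with $\lambda_i<R$.
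\end{proof}

\begin{remark}
For $F_\tau$ with $\tau>0$, the proof can stop at \eqref{c}. That inequality gives $\min\lambda_i\le N$, so $\sum F^i\ge\phi_\tau'(N)$, while $\sum F^i\lambda_i^2\le n/\sin\tau$.
\end{remark}

\begin{lemma}\label{C2}
There is $C_1=C_1(F,K)$ such that $C_1^{-1}I\le D^2u\le C_1I$ on $\bar\Omega$.
\end{lemma}

\begin{proof}
By \eqref{chain}, $LH\ge-C\sum F^i\lambda_i^2$ and $L\tilde h\le-K^{-1}\sum F^i$. Both $H$ and $\tilde h$ vanish on $\partial\Omega$. So Lemma \ref{trace} and the maximum principle give $H\le C(\varepsilon M+R^2)\tilde h$, and therefore
\[
\chi\le C(\varepsilon M+R^2).
\]
Insert this in Lemma \ref{quotient} and take $\varepsilon=\varepsilon(n,K)$ small. This bounds $M$.

The Legendre transform $\tilde u$ of $u$ is smooth on the closure of $\tilde\Omega$, with $D^2\tilde u(Du)=(D^2u)^{-1}$. It solves $\tilde F[D^2\tilde u]=-c$, $D\tilde u(\tilde\Omega)=\Omega$. This problem again satisfies \eqref{S} and \eqref{K}, so the upper bound just proved applies to $D^2\tilde u$.
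\end{proof}

\section{Proof of Theorem \ref{general}}

By Lemma \ref{bc}, for uniformly convex $u$ problem \eqref{G} is the oblique problem
\begin{equation}\label{O}
F[D^2u]=f+c\quad\text{in }\Omega,\qquad h(Du)=0\quad\text{on }\partial\Omega.
\end{equation}
We use three standard facts about uniformly elliptic equations with smooth data.

\begin{enumerate}
\item[(A)] \emph{H\"older estimate} \cite[Theorem 1.1]{LT}. Let $F$ be elliptic and concave. Suppose that a smooth solution of \eqref{O} satisfies $|Du|\le K$ and $C_1^{-1}I\le D^2u\le C_1I$ in $\Omega$, and $\omega\ge C_1^{-1}$ on $\partial\Omega$. Then $\|D^2u\|_{C^\alpha(\bar\Omega)}\le C_2$. Here $\alpha\in(0,1)$ and $C_2$ depend only on $F$, $\Omega$, $K$, $C_1$ and bounds for finitely many derivatives of $f$ and $h$.\footnote{The operators in \cite{LT} are globally defined. As usual, one alters ours away from the compact range of $(Du,D^2u)$. For the boundary operator see the end of \cite[Section 2]{BW}. For $F$, take $\max\{F[B]+\mathcal M^-(A-B):C_1^{-1}I\le B\le C_1I\}$, where $\mathcal M^-$ is Pucci's minimal operator with sufficiently wide ellipticity constants. Mollify it, add a small constant, and glue it to $F$ by a regularized minimum.}
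\item[(B)] \emph{Regularity} \cite[Section 11]{ADN}. A uniformly convex solution of \eqref{O} which lies in $C^{2,\alpha}(\bar\Omega)$ for some $\alpha>0$ lies in $C^\infty(\bar\Omega)$.
\item[(C)] \emph{Linear theory} \cite[Theorem 6.31]{GT}. Let $L=\sum a^{ij}\partial_{ij}$ be uniformly elliptic and let $\beta$ point strictly into $\Omega$, both with smooth coefficients. Then $w\mapsto(Lw,w_\beta-w)$ is an isomorphism from $X=C^{2,1/2}(\bar\Omega)$ onto $Y=C^{1/2}(\bar\Omega)\times C^{1,1/2}(\partial\Omega)$.
\end{enumerate}

\begin{lemma}\label{linear}
Let $u\in C^\infty(\bar\Omega)$ be uniformly convex with $Du(\Omega)=\tilde\Omega$, and define $L$ and $\beta$ as in Section 3.
\begin{enumerate}
\item[(i)] If $w\in C^2(\bar\Omega)$, $Lw\ge0$ in $\Omega$ and $w_\beta\ge0$ on $\partial\Omega$, then $w$ is constant.
\item[(ii)] The map $w\mapsto(Lw-w(0),w_\beta)$ is an isomorphism from $X$ onto $Y$.
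\end{enumerate}
\end{lemma}

\begin{proof}
(i) Otherwise the strong maximum principle and Hopf's lemma give a boundary point at which $Dw$ is a negative multiple of $\nu$. There $w_\beta<0$, because $\omega>0$.

(ii) The map is a compact perturbation of the one in (C), so it suffices to show that it is injective. Let $w$ be in its kernel, with the sign chosen so that $w(0)\ge0$. By (i), $w$ is constant, and then $w(0)=Lw=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
\emph{Uniqueness.} Let $(u,c)$ and $(u',c')$ be solutions with $c'\ge c$. Form $L$ and $\beta$ from $u$, and put $w=u'-u$. By the concavity of $F$ and $h$,
\[
Lw\ge c'-c\ge0\quad\text{in }\Omega,\qquad w_\beta\ge h(Du')-h(Du)=0\quad\text{on }\partial\Omega.
\]
By Lemma \ref{linear}(i), $w$ is constant, and hence $c'=c$.

\emph{Existence.} For $t\in[0,1]$ let
\[
h_t=(1-t)\tilde h+th,\qquad\tilde\Omega_t=\{h_t>0\}.
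\]
Then $\Omega\cap\tilde\Omega\subset\tilde\Omega_t\subset\Omega\cup\tilde\Omega$, so \eqref{K} holds for $(\tilde\Omega_t,h_t)$ with the same $K$. In particular $\tilde\Omega_t$ is smooth and uniformly convex. For uniformly convex $u\in X$ and $g\in C^{1/2}(\bar\Omega)$, define the $C^1$ map
\[
\mathfrak F(u,t,g)=\bigl(F[D^2u]-u(0)-g,\ h_t(Du)|_{\partial\Omega}\bigr)\in Y.
\]
The value $u(0)$ plays the role of $c$. If $\mathfrak F(u,t,0)=0$, then $Du(\Omega)=\tilde\Omega_t$ by Lemma \ref{bc}, $u$ is smooth by (B), and $D_u\mathfrak F(u,t,0)$ is invertible by Lemma \ref{linear}(ii).

Let $J$ be the set of $t\in[0,1]$ for which $\mathfrak F(\cdot,t,0)$ has a zero. The function $\frac12|x|^2+F(\one)$ shows that $0\in J$. By the implicit function theorem, $J$ is open in $[0,1]$.

By Lemmas \ref{oblique} and \ref{C2} and by (A), the zeros satisfy $D^2u\ge C_1^{-1}I$ and are bounded in some $C^{2,\alpha}(\bar\Omega)$, uniformly in $t$. Here we use that $|Du|\le K$ and that $u(0)=F[D^2u]$ is bounded. So if $t_k\in J$ and $t_k\to t$, a subsequence of the corresponding zeros converges in $C^2(\bar\Omega)$ to a uniformly convex $C^{2,\alpha}$ solution for the parameter $t$. It is smooth by (B). Hence $J$ is closed, and $1\in J$.

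Finally, apply the implicit function theorem at $t=1$, with $g$ as the parameter. It gives a uniformly convex zero of $\mathfrak F(\cdot,1,g)$ whenever $\|g\|_{C^{1/2}}$ is small enough in terms of $F$, $\Omega$ and $\tilde\Omega$. Take $g=f-f(0)$, for which $\|g\|_{C^{1/2}}\le C\max|Df|$. The resulting $u$ solves \eqref{G} with $c=u(0)-f(0)$, and it is smooth by (B).
\end{proof}

\begin{remark}
The theorems of \cite{WHB} do not specify how small $|Df|$ must be, but their proof gives an explicit range. Although it is not needed above, we note that the same range follows from our lemmas. Assume the hypotheses in Remark \ref{extra}. With $\Theta^n=|\tilde\Omega|/|\Omega|$, the restriction there is that $\operatorname{osc}f$ is less than both
\[
F(\infty,\dots,\infty)-F(\Theta,\infty,\dots,\infty)\quad\text{and}\quad F(0,\dots,0,\Theta)-F(0,\dots,0).
\]
A solution has $\det D^2u=\Theta^n$ at some point. Comparison with that point keeps $F[D^2u]$ in a fixed compact subinterval of $F(\Gamma_n^+)$, so \eqref{sums} holds throughout $\Omega$. The range in \cite{WHB} is
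\[
|Df|\,\sup_{\tilde\Omega}|Dh|\le\theta\Lambda_1/2,\qquad\text{where }D^2h\le-\theta I\text{ in }\tilde\Omega.
\]

Let $C$ now depend also on $F$ and $f$. For $u$, formula \eqref{chain} acquires the bounded term $\ip{\Phi_p}{Df}$, and $Lu_{\xi\xi}\ge-C$ for unit $\xi$. For $\tilde u$, use the operator $\sum\tilde F^{ij}\partial_{ij}+\sum f_i(D\tilde u)\partial_i$. Then \eqref{chain} acquires $\ip{\Phi_x}{Df}$, and $\tilde u_{\xi\xi}$ is a subsolution because $f$ is concave.

In both cases the new term does not affect $\tilde h$, and it uses up at most half of the negative term contributed by $h$. So Lemmas \ref{barrier}, \ref{oblique} and \ref{quotient} hold with new constants; in the last proof one has $M\le C(m+1)$ and $Lw\le C(m+1)S$. In the proof of Lemma \ref{C2}, \eqref{sums} replaces Lemma \ref{trace}. The continuity argument along $sf$, $0\le s\le1$, then solves \eqref{G} in this whole range.
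\end{remark}

\end{document}
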